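\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dimh}{\dim_{\mathrm H}}
\DeclareMathOperator{\dimp}{\dim_{\mathrm P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Coverings along integer sequences]{Hitting probabilities and Dvoretzky coverings along arbitrary integer sequences}
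\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random covering sets with centres $q_nx \bmod 1$, where $x$ is a single random number and $(q_n)$ is any sequence of distinct positive integers. We prove that they have the same hitting thresholds, and the same Hausdorff dimension inside every analytic set, as covering sets with independent centres. This remains true when the centres are transported to an arbitrary compactly supported measure. We then consider Dvoretzky's problem and show that, for almost every $x$, \emph{every} $\gamma$ satisfies $\|q_nx-\gamma\|<n^{-\alpha}$ infinitely often as soon as $\alpha<1/\sqrt3$. This goes beyond the exponent $1/2$ given by discrepancy estimates. For the squares we reach the exponent $2/3$, and for sequences with superpolynomial gaps the optimal exponent $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

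This paper is about random covering sets whose centres are all produced from one random number, by multiplying it by a prescribed sequence of integers. We show that their dimension theory coincides with that of independent centres, whatever the sequence. We also show that they cover the whole circle with radii smaller than $n^{-1/2}$ by a power of $n$.

Throughout, $\T=\R/\Z$, $\|y\|$ is the distance from $y$ to $\Z$, and $e(y)=e^{2\pi iy}$. Balls are open, and $F(r)$ denotes the open $r$-neighbourhood of $F\subseteq\R^d$. The Hausdorff and packing dimensions are $\dimh$ and $\dimp$, with $\dimh\emptyset=0$. We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on the fixed data and on $\ep$, but not on the scale.

\begin{definition}\label{def:models}
Let $\mu$ be a compactly supported Borel probability measure on $\R^d$. A \emph{regular parametrisation} of $\mu$ is a bounded Borel map $\varphi\colon\T^m\to\R^d$ which sends Lebesgue measure to $\mu$ and satisfies, for some $0<\sigma\le1$,
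\begin{equation}\label{eq:regular}
\int_{\T^m}|\varphi(y+v)-\varphi(y)|\,dy\lesssim|v|^\sigma .
\end{equation}
For $\alpha>0$ and a sequence of centres $\omega=(\omega_n)$, set
\[
E_\alpha(\omega):=\limsup_{n\to\infty}B(\omega_n,n^{-\alpha}).
\]
In the \emph{independent model}, the $\omega_n$ are independent with law $\mu$. In the \emph{arithmetic model}, $\omega_n=\varphi(q_nx)$, where $x$ is uniformly distributed on $\T^m$ and $(q_n)$ is a sequence of distinct positive integers.
\end{definition}

Every such $\mu$ has a regular parametrisation (Lemma~\ref{lem:param}). The basic example is the fractional part on $\T$, which leads to the set
\[
W_\alpha(x):=\{\gamma\in\T\mid\|q_nx-\gamma\|<n^{-\alpha}\text{ for infinitely many }n\}.
\]

The independent model has been studied in depth. Dvoretzky \cite{Dv} asked when random arcs cover the circle, and Shepp \cite{Sh} gave the answer; see \cite{AM,Zh} for recent extensions to general measures and to higher dimensions. For uniformly distributed centres, hitting probabilities and dimensions of intersections with analytic sets are treated in \cite{JJKLSX}. For general $\mu$, Ekstr\"om and Persson \cite{EP} proposed a formula for the almost sure value $f_\mu(\alpha)$ of $\dimh E_\alpha(\omega)$. Let $F_\mu(t)$ and $H_\mu(t)$ be the Hausdorff and packing dimensions of the set where the lower local dimension of $\mu$ is at most $t$, and let a bar denote the increasing $1$-Lipschitz hull. By introducing hitting operators on compact sets, J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} completed the proof of the following result.

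\begin{theorem}[J\"arvenp\"a\"a, Myllyoja, Seuret]\label{thm:JMS}
For all $\mu$ and $\alpha>0$,
\[
\overline F_\mu(1/\alpha)\le f_\mu(\alpha)\le\min\{1/\alpha,\overline H_\mu(1/\alpha)\},
\]
and neither bound can be improved in general.
\end{theorem}

Much less is known about the arithmetic model, which is the one that arises in Diophantine approximation. Its centres need not be pairwise independent, and they need not come from a mixing system. Two questions have received most of the attention.

The first is the size of $W_\alpha(x)\cap G$ for a fractal $G$. Bugeaud and Durand \cite{BD} introduced it as a model for Mahler's problem on rational approximation in the Cantor set. For a compact Ahlfors regular set $G$ and $\alpha\ge1$, they proved that
\begin{equation}\label{eq:BD}
\dimh(W_\alpha(x)\cap G)=\dimh G-1+1/\alpha\quad\text{for almost all }x
\end{equation}
when the right side is positive, assuming that $\log(q_{n+1}/q_n)/\log n\to\infty$. Hauke, Shubin, Stefanescu and Zafeiropoulos \cite{HSSZ} extended \eqref{eq:BD} to sequences with $q_{n+1}/q_n\ge1+n^{-o(1)}$, and to integer sequences obeying a bound on a gcd sum, such as polynomial values and prime powers. See also \cite{KP} for the set $W_\alpha(x)$ itself. Our first theorem needs no hypothesis on the sequence, the target or the measure.

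\begin{theorem}\label{thm:universal}
Let $(q_n)$ be any sequence of distinct positive integers, let $\varphi$ be a regular parametrisation of $\mu$, and let $G\subseteq\R^d$ be analytic.
\begin{enumerate}
\item[i)] There is $s_\mu(G)\in[0,\infty]$, depending only on $\mu$ and $G$, such that in both models, almost surely,
\[
E_\alpha(\omega)\cap G
\begin{cases}
\ne\emptyset&\text{if }1/\alpha>s_\mu(G),\\
=\emptyset&\text{if }1/\alpha<s_\mu(G).
\end{cases}
\]
\item[ii)] For every $\alpha>0$, the dimension $\dimh(E_\alpha(\omega)\cap G)$ is almost surely constant, and the constant is the same in both models.
\end{enumerate}
\end{theorem}

In particular, the covering set of the arithmetic model almost surely has dimension $f_\mu(\alpha)$, so Theorem~\ref{thm:JMS} holds for it. On the circle, we obtain \eqref{eq:BD} for every integer sequence and every analytic set with $\dimh G=\dimp G$.

\begin{corollary}\label{cor:BD}
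Let $(q_n)$ be any sequence of distinct positive integers, let $\alpha>1$, and let $G\subseteq\T$ be analytic. For almost every $x$,
\begin{enumerate}
\item[i)] if $\dimp G<1-1/\alpha$, then $W_\alpha(x)\cap G=\emptyset$;
\item[ii)] if $\dimp G>1-1/\alpha$, then $W_\alpha(x)\cap G\ne\emptyset$ and
\[
\dimh G-1+1/\alpha\le\dimh(W_\alpha(x)\cap G)\le\dimp G-1+1/\alpha .
\]
\end{enumerate}
\end{corollary}

The second question is Dvoretzky's: when is $W_\alpha(x)=\T$ for almost all $x$? This is impossible for $\alpha>1$, since $W_\alpha(x)$ is then a null set. It holds for all $\alpha<1$ if $q_n=n$, if $q_n=2^n$ \cite{FST}, and more generally if $(q_n)$ is lacunary \cite{CT}. In the lacunary case, even radii $C/n$ suffice \cite{HSSZ}. For a general sequence,the almost sure discrepancy bound $N^{-1/2+\ep}$ \cite{Ba} gives covering for $\alpha<1/2$. The same exponent is the best known one for the largest gap in a dilate of a finite set of integers \cite{AP,KRS}. The cases $q_n=n^2$ and $q_n=n^\theta$ are posed as an open problem in \cite[Problem~1]{HSSZ}, and we know of no earlier exponent above $1/2$ even for the squares or the primes. The next theorem passes this barrier for all sequences at once.

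\begin{theorem}\label{thm:cover}
Let $(q_n)$ be any sequence of distinct positive integers, and let $\alpha<1/\sqrt3$. Then $W_\alpha(x)=\T$ for almost every $x$. That is, for almost every $x$ and for every $\gamma\in\R$,
\[
\|q_nx-\gamma\|<n^{-\alpha}\quad\text{for infinitely many }n.
\]
\end{theorem}

The exponent improves when the sequence grows faster, and then the $q_n$ need not be integers.

\begin{theorem}\label{thm:growth}
Let $(q_n)$ be an increasing sequence of positive reals. Then $W_\alpha(x)=\T$ for almost every $x\in\R$ in each of the following cases.
\begin{enumerate}
\item[i)] $q_n=n^\theta$ with $\theta\ge1$, and $3\alpha^2+(\theta-1)\alpha<\theta$. This includes $\alpha<2/3$ for the squares, and $\alpha\le\theta/(\theta+2)$ in general.
\item[ii)] $\alpha<1$, and for all $\kappa\in(0,1)$ and $C>0$,
\begin{equation}\label{eq:gaps}
q_{n+1}-q_n\ge n^Cq_{\lceil n^\kappa\rceil}\quad\text{for all large }n.
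\end{equation}
\end{enumerate}
\end{theorem}

The exponent $1$ in ii) is optimal. Condition \eqref{eq:gaps} holds whenever $n(q_{n+1}/q_n-1)\to\infty$, for instance for $q_n=\exp((\log n)^{1+\ep})$. By Tijdeman's gap theorem \cite{Ti}, it also holds for the numbers $2^a3^b$. We do not expect the exponents in Theorem~\ref{thm:cover} and in i) to be optimal, and the problem of reaching $1$ there remains open.

We now describe the proofs. For Theorem~\ref{thm:universal}, we show that a variance estimate which loses only $N^\ep$ is enough to hit the fixed points of the hitting operators of \cite{JMS} with positive parameter. Such an estimate holds for every set of $N$ integers.

For Theorem~\ref{thm:cover}, a variance estimate is not enough: it allows a block of $N$ centres to leave about $N^{2\alpha-1}$ holes. However, an uncovered point must lie in a hole of \emph{every} block. We prove that the holes of a late block are almost uncorrelated with those of an early one. The key is Lemma~\ref{lem:key}, which bounds the number of solutions of a linear system in an arbitrary set of integers, uniformly in the size of its elements.

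Section~\ref{sec:lemmas} contains the arithmetic estimates. Theorem~\ref{thm:universal} and Corollary~\ref{cor:BD} are proved in Section~\ref{sec:hitting}, Theorem~\ref{thm:cover} in Section~\ref{sec:cover}, and Theorem~\ref{thm:growth} in Section~\ref{sec:growth}. Open questions are collected in Section~\ref{sec:remarks}.

\section{Three technical lemmas}\label{sec:lemmas}

The constants in this section depend only on $\ep$. We use the divisor bound $\tau_r(k)\le C_{r,\ep}k^\ep$, where $\tau_r(k)$ counts the factorisations of $k$ into $r$ positive integers, and we write $\tau=\tau_2$.

\subsection{A variance estimate}

The first lemma belongs to the theory of gcd sums and dilated functions \cite{ABS}. Random multiplicative functions are used in a similar way in \cite{LR}.

\begin{lemma}\label{lem:variance}
Let $A$ be a set of $N$ positive integers. For all complex $c_1,\dots,c_H$,
\begin{equation}\label{eq:energy}
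\sum_{k\ge1}\Bigl|\sum_{a\in A,\ h\le H,\ ah=k}c_h\Bigr|^2\lesssim N(NH)^\ep\sum_{h\le H}|c_h|^2 .
\end{equation}
Consequently, if $f$ is a trigonometric polynomial on $\T^m$ of degree at most $H$ in each variable and $x$ is uniformly distributed, then
\begin{equation}\label{eq:variance}
\Var\Bigl(\sum_{a\in A}f(ax)\Bigr)\lesssim N(NH)^\ep\|f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a completely multiplicative function whose values at the primes are independent and uniform on the unit circle. The variables $\chi(k)$ are orthonormal, so the left side of \eqref{eq:energy} equals $\E|UV|^2$, where $U=\sum_{a\in A}\chi(a)$ and $V=\sum_{h\le H}c_h\chi(h)$.

Fix an integer $r\ge\max\{2,1/\ep\}$ and let $r'=r/(r-1)$. Since $|U|\le N$ and $\E|U|^2=N$,
\[
(\E|U|^{2r'})^{1/r'}\le N^{2-1/r'}=N^{1+1/r}.
\]
By the Cauchy--Schwarz inequality,
\[
\E|V|^{2r}=\sum_k\Bigl|\sum_{h_1\cdots h_r=k}c_{h_1}\cdots c_{h_r}\Bigr|^2\le\max_{k\le H^r}\tau_r(k)\Bigl(\sum_h|c_h|^2\Bigr)^r .
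\]
H\"older's inequality and the divisor bound give \eqref{eq:energy}.

Each nonzero frequency of $f$ can be written uniquely as $hv$, with $v\in\Z^m$ primitive and $1\le h\le H$. Distinct vectors $v$ contribute orthogonal functions to $\sum_af(ax)$. Applying \eqref{eq:energy} with $c_h=\hat f(hv)$ and summing over $v$ gives \eqref{eq:variance}.
\end{proof}

\subsection{Counting solutions in an arbitrary set}

We use the standard ball-growing argument of graph theory in the following form.

\begin{lemma}\label{lem:balls}
Let $r\in\N$, and consider a finite graph on $N$ vertices, with loops and multiple edges allowed. Suppose that every set $B$ of vertices lying within distance $r$ of a single vertex spans at most $\Delta|B|$ edges. Then the graph has at most $\Delta N^{1+1/r}$ edges.
\end{lemma}

\begin{proof}
Let $B_0\subseteq\dots\subseteq B_r$ be the closed balls around some vertex. As $|B_0|=1$ and $|B_r|\le N$, there is $i<r$ with $|B_{i+1}|\le N^{1/r}|B_i|$. Every edge that touches $B_i$ is spanned by $B_{i+1}$, so deleting $B_i$ removes at most $\Delta N^{1/r}|B_i|$ edges. The hypothesis passes to the remaining graph, and we repeat until no vertex is left.
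\end{proof}

If the elements of $A$ are bounded by a power of $N$, the next lemma follows directly from the divisor bound. The point is that they may be arbitrarily large.

\begin{lemma}\label{lem:key}
Let $A$ be a set of $N$ integers and let $(u,k)\in\Z^2\setminus\{(0,0)\}$. The number of solutions of
\begin{equation}\label{eq:system}
ha-h'b=u,\qquad h-h'=k,
\end{equation}
with $a,b\in A$ and integers $0<|h|,|h'|\le H$, is $\lesssim H+N(NH)^\ep$.
\end{lemma}

\begin{proof}
We may assume that $|k|\le2H$. A solution with $a=b$ has $ka=u$, which holds for at most one $a$. So there are at most $2H$ such solutions.

Form a graph on $A$ with one edge between $a$ and $b$ for each solution with $a\ne b$. The system \eqref{eq:system} gives
\begin{equation}\label{eq:neighbour}
h(a-b)=u-kb,\qquad h'(a-b)=u-ka .
\end{equation}
Hence two vertices are joined by at most two edges, and $u-ka\ne0$ for every vertex $a$ that is not isolated.

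Fix an integer $r\ge1/\ep$ and a vertex $a_0$ that is not isolated. Label each $a\in A$ by
\[
\xi=\frac{a-a_0}{u-ka_0},
\]
so that $a_0$ has label $0$ and $u-ka=(u-ka_0)(1-k\xi)$. By \eqref{eq:neighbour}, every neighbour of $\xi$ has the form
\[
\xi+\frac{1-k\xi}{h}\quad\text{with }0<|h|\le H .
\]
By induction, a vertex within distance $r$ of $a_0$ has a label $s/t$, in lowest terms, with $|s|\le(4H)^r$ and $1\le t\le(4H)^r$.

We claim that such a vertex has $\lesssim H^\ep$ neighbours whose denominator is at most $t$. Put $l=t-ks$, which is nonzero. A neighbour has the label $(hs+l)/(ht)$. Let $g=\gcd(h,l)$, and write $h=gh_1$ and $l=gl_1$. The label becomes
\[
\frac{h_1s+l_1}{h_1t},\qquad\text{with }\gcd(h_1s+l_1,h_1)=1 .
\]
Its denominator in lowest terms is therefore $|h_1|t/f$, where $f=\gcd(h_1s+l_1,t)$. If this is at most $t$, then
\[
0<|h_1|\le f\qquad\text{and}\qquad h_1s\equiv-l_1\pmod f .
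\]
Since $f$ divides $t$, the integer $s$ is invertible modulo $f$. So a divisor $g$ of $l$ and a divisor $f$ of $t$ leave at most two values for $h_1$. The number of these neighbours is thus at most $2\tau(|l|)\tau(t)\lesssim H^\ep$, as claimed.

Now let $B$ be a set of vertices within distance $r$ of $a_0$. Charge each edge spanned by $B$ to an endpoint with the larger denominator. By the claim, $B$ spans $\lesssim H^\ep|B|$ edges. Lemma~\ref{lem:balls} completes the proof.
\end{proof}

\section{Hitting probabilities and the proof of Theorem~\ref{thm:universal}}\label{sec:hitting}

We first check that Definition~\ref{def:models} applies to every measure.

\begin{lemma}\label{lem:param}
Every compactly supported Borel probability measure $\mu$ on $\R^d$ has a regular parametrisation with $m=1$.
\end{lemma}

\begin{proof}
Enclose $\spt\mu$ in a half-open cube. Assign to each of its dyadic subcubes $C$ a half-open interval $I_C\subseteq[0,1)$ of length $\mu(C)$, so that the intervals of the children of $C$ partition $I_C$. Let $\varphi(y)$ be the point common to the closures of the cubes $C$ with $y\in I_C$. Then $\varphi$ sends Lebesgue measure to $\mu$. There are $2^{jd}$ intervals of generation $j$, and $\varphi$ oscillates by $\lesssim2^{-j}$ on each. So the integral in \eqref{eq:regular} is $\lesssim2^{-j}+2^{jd}|v|$ for every $j$, and we may take $\sigma=1/(d+1)$.
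\end{proof}

For the rest of the section, fix a closed cube $Q$ containing $\varphi(\T^m)$. In both models, each $\omega_n$ has law $\mu$, and $E_\alpha(\omega)\subseteq Q$ almost surely.

\subsection{Thick compact sets}

\begin{definition}
Let $s\in\R$. A nonempty compact set $K\subseteq\R^d$ is \emph{$s$-thick} if
\[
\sum_{j\ge1}2^{js}\mu\bigl((K\cap U)(2^{-j})\bigr)=\infty
\]
for every open set $U$ that meets $K$. We define $s_\mu(G)$ as the infimum of those $s$ for which $G$ contains an $s$-thick set, with $\inf\emptyset=\infty$.
\end{definition}

No set is $s$-thick for $s<0$, and an $s$-thick set is $s'$-thick for all $s'>s$. Grouping the indices $n$ according to the dyadic size of $n^{-\alpha}$ shows that, for any set $F$,
\begin{equation}\label{eq:condense}
\sum_n\mu\bigl(F(n^{-\alpha})\bigr)n^{-\alpha t}=\infty
\iff
\sum_j2^{j(1/\alpha-t)}\mu\bigl(F(2^{-j})\bigr)=\infty .
\end{equation}
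So the $(1/\alpha-t)$-thick sets are the nonempty fixed points of the hitting operator of \cite{JMS} with parameter $t$.

\begin{proposition}\label{prop:hit}
If $K$ is $s$-thick and $s<1/\alpha$, then $E_\alpha(\omega)\cap K\ne\emptyset$ almost surely, in both models.
\end{proposition}

\begin{proof}
Let $U$ be an open set meeting $K$, and put $F=K\cap U$. We show that almost surely infinitely many of the balls $B(\omega_n,n^{-\alpha})$ meet $F$. This suffices. Indeed, if it holds for all such $U$ in a countable base, then $K\cap\bigcup_{n\ge n_0}B(\omega_n,n^{-\alpha})$ is open and dense in $K$ for every $n_0$, and Baire's theorem applies.

Choose $s<s'<1/\alpha$. By thickness, there are arbitrarily small $r$ with $\mu(F(r))\ge r^{s'}$. For such an $r$, let $N=\lfloor\frac12(2r)^{-1/\alpha}\rfloor$, so that $n^{-\alpha}\ge2r$ for $n\le2N$. Define
\[
g(z)=\min\{1,\max\{0,2-\dist(z,F)/r\}\},\qquad p=\int g\,d\mu,\qquad S=\sum_{N<n\le2N}g(\omega_n).
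\]
Then $Np\gtrsim N^{1-\alpha s'}$, a positive power of $N$. If $S>0$, then $B(\omega_n,n^{-\alpha})$ meets $F$ for some $n>N$. It remains to show that $\Pb(S=0)\to0$ as $r\to0$ along the chosen values.

In the independent model, $\Var S\le Np$, and Chebyshev's inequality applies.

In the arithmetic model, let $f=g\circ\varphi$, and let $f_H$ be its Fej\'er mean of order $H$. Then $0\le f_H\le1$ and $\int f_H=p$. Since $g$ is $1/r$-Lipschitz, \eqref{eq:regular} gives $\|f-f_H\|_1\lesssim r^{-1}H^{-\sigma/2}$. So we can take $H$ to be a fixed power of $N$ such that $\|f-f_H\|_1\le1/N$. The sum $S_H=\sum_{N<n\le2N}f_H(q_nx)$ satisfies
\[
\E S_H=Np,\qquad\E|S-S_H|\le1,\qquad\Var S_H\lesssim N^{1+\ep}p,
\]
the last bound being Lemma~\ref{lem:variance}. If $S=0$, then $S_H\le Np/2$ or $|S-S_H|\ge Np/2$. Hence $\Pb(S=0)\lesssim N^\ep/(Np)$, which tends to $0$ if $\ep$ is small.
\end{proof}

\subsection{A converse}

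For $t\ge0$, let $Z_t\subseteq Q$ be fractal percolation. Each closed dyadic subcube of $Q$ is retained independently with probability $2^{-t}$, and $Z_t$ consists of the points lying in a nested sequence of retained cubes of all generations. Thus $Z_0=Q$. We use three properties.
\begin{enumerate}
\item[(P1)] $\Pb(Z_t\cap B(z,r)\ne\emptyset)\lesssim r^t$, uniformly in $z$ and $r$.
\item[(P2)] The intersection of independent copies of $Z_u$ and $Z_t$ contains a copy of $Z_{u+t}$.
\item[(P3)] An analytic set $F\subseteq Q$ meets $Z_t$ with positive probability if $\dimh F>t$, and with probability zero if $\dimh F<t$.
\end{enumerate}
The first two follow from the construction. The third is Hawkes's theorem \cite{Ha} (see \cite[Chapter~9]{MP}), combined with the approximation of the dimension of an analytic set by compact subsets \cite{Da}.

All the hitting events below are projections of analytic sets, hence universally measurable. The selection argument in the next proof is adapted from \cite{JMS}.

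\begin{proposition}\label{prop:converse}
In either model, let $G$ be analytic, let $t\ge0$, and let $Z_t$ be independent of $\omega$. If $\Pb(E_\alpha(\omega)\cap G\cap Z_t\ne\emptyset)>0$, then $G$ contains a $(1/\alpha-t)$-thick set.
\end{proposition}

\begin{proof}
By the Jankov--von Neumann theorem \cite[Theorem~18.1]{Ke}, we can select a point $\zeta\in E_\alpha(\omega)\cap G\cap Z_t$ in a universally measurable way on the event that this set is nonempty. The distribution of $\zeta$ is a nonzero finite measure carried by $G$. Restrict it to a compact subset of $G$ of positive mass, and let $K$ be the support of the restriction.

Let $U$ be an open set meeting $K$, and put $F=K\cap U$. Then $\Pb(\zeta\in F)>0$. When $\zeta\in F$, infinitely many of the events
\[
\{\omega_n\in F(n^{-\alpha})\}\cap\{Z_t\cap B(\omega_n,n^{-\alpha})\ne\emptyset\}
\]
occur. By (P1), the $n$th event has probability $\lesssim\mu(F(n^{-\alpha}))n^{-\alpha t}$. By the Borel--Cantelli lemma, these numbers are not summable, and \eqref{eq:condense} shows that $K$ is $(1/\alpha-t)$-thick.
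\end{proof}

\subsection{Dimensions of intersections}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Part i) follows from Proposition~\ref{prop:hit} and from Proposition~\ref{prop:converse} with $t=0$.

For ii), we use a co-dimension argument, as in \cite{KPX,JMS}. Let $E$ and $E'$ be the covering sets with exponent $\alpha$ in two models, possibly of the same kind. We claim that, for all $u,t>0$,
\begin{equation}\label{eq:dichotomy}
\dimh(E\cap G)\le u+t\ \text{ a.s.}\qquad\text{or}\qquad\dimh(E'\cap G)\ge u\ \text{ a.s.}
\end{equation}
Let $Y$ be the union of countably many copies of $Z_u$, and let $Y'$ be the union of countably many copies of $Z_t$. All the copies are independent of each other and of the models. By (P2) and (P3), an analytic subset of $Q$ of dimension greater than $u+t$ meets $Y\cap Y'$ almost surely.

Suppose that the first alternative fails. Then, with positive probability, $E$ is such that $E\cap G\cap Y\cap Y'\ne\emptyset$ for almost all $(Y,Y')$. By Fubini's theorem, for almost every fixed $Y$,
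\[
\Pb\bigl(E\cap(G\cap Y)\cap Z_t\ne\emptyset\bigr)>0 .
\]
By Proposition~\ref{prop:converse}, the analytic set $G\cap Y$ contains a $(1/\alpha-t)$-thick set. By Proposition~\ref{prop:hit}, it meets $E'$ almost surely. Using Fubini's theorem again, for almost every $E'$ the set $E'\cap G$ meets $Y$ almost surely. Now (P3) gives $\dimh(E'\cap G)\ge u$, which proves \eqref{eq:dichotomy}.

Let $\Delta(E)$ be the least $v\ge0$ such that $\dimh(E\cap G)\le v$ almost surely. By \eqref{eq:dichotomy}, almost surely
\[
\Delta(E)\le\dimh(E'\cap G)\le\Delta(E') .
\]
Exchanging $E$ and $E'$ shows that these are equalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BD}]
Let $\varphi$ be the fractional part, so that $\mu$ is Lebesgue measure on $[0,1]$. The sets $E_\alpha(\omega)$ and $W_\alpha(x)$ can differ only at the endpoints, which almost surely belong to neither because $\alpha>1$. For independent uniformly distributed centres, statements i) and ii) of the corollary are proved in \cite{JJKLSX}. Their hypotheses are stable under small changes of $\alpha$. So they imply $s_\mu(G)>1/\alpha$ in case i), and $s_\mu(G)<1/\alpha$ in case ii). Theorem~\ref{thm:universal} now transfers all the conclusions to the arithmetic model.
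\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

The sets $W_\alpha(x)$ decrease with $\alpha$, so in this section and the next we assume that $1/2<\alpha<1$.

\subsection{Detecting uncovered points}

For $N\in\N$, put
\[
A_N=\{q_n\mid N<n\le2N\},\qquad\delta_N=\tfrac12(2N)^{-\alpha},\qquad H_N=\lceil1/\delta_N\rceil .
\]
Selberg's minorant \cite[Chapter~1]{Mo} is a real trigonometric polynomial $P$ of degree at most $H_N$, bounded above by the indicator function of $[-\delta_N,\delta_N]$, with integral $2\delta_N-1/(H_N+1)$. This integral is at least $\delta_N$, and $\|P\|_1\le3\delta_N$. Hence $\psi_N:=1-P/\int P$ satisfies
\begin{equation}\label{eq:psi}
\hat\psi_N(0)=0,\qquad|\hat\psi_N(h)|\le3,\qquad\psi_N(y)\ge1\ \text{ for }\|y\|>\delta_N .
\end{equation}
Define
\[
D_N(x,\gamma):=\frac1N\sum_{a\in A_N}\psi_N(ax-\gamma).
\]
This function is real, so
\begin{equation}\label{eq:square}
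D_N^2=\frac1{N^2}\sum_{a,b\in A_N}\ \sum_{0<|h|,|h'|\le H_N}\hat\psi_N(h)\overline{\hat\psi_N(h')}\,e\bigl((ha-h'b)x-(h-h')\gamma\bigr).
\end{equation}

Let $X_{n_0}$ be the set of $x$ for which some $\gamma\in\T$ satisfies $\|q_nx-\gamma\|\ge n^{-\alpha}$ for all $n\ge n_0$. It is closed. To prove that $W_\alpha(x)=\T$ almost everywhere, we must show that each $X_{n_0}$ is a null set.

\begin{lemma}\label{lem:detect}
Let $n_0\le N_0\le\dots\le N_J$. For every $x\in X_{n_0}$,
\[
\int_\T\prod_{j=0}^JD_{N_j}(x,\gamma)^2\,d\gamma\ge\delta_{N_J}.
\]
\end{lemma}

\begin{proof}
Let $\gamma_0$ be a point as in the definition of $X_{n_0}$, and let $\|\gamma-\gamma_0\|<\delta_{N_J}$. For $a\in A_{N_j}$, we have $\|ax-\gamma\|>2\delta_{N_j}-\delta_{N_J}\ge\delta_{N_j}$. By \eqref{eq:psi}, $D_{N_j}(x,\gamma)\ge1$ for every $j$.
\end{proof}

\subsection{Two blocks are almost uncorrelated}

\begin{proposition}\label{prop:twoblocks}
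If the $q_n$ are distinct positive integers, then for all $M,N\in\N$,
\begin{equation}\label{eq:twoblocks}
\int_{\T^2}D_M^2D_N^2\,dx\,d\gamma\lesssim M^{\alpha-1}N^{\alpha-1}+M^{2\alpha}N^{-1+\ep}.
\end{equation}
\end{proposition}

\begin{proof}
The zero frequency in \eqref{eq:square} arises only from $h=h'$ and $a=b$. Hence
\[
\int_{\T^2}D_N^2\le18H_N/N\lesssim N^{\alpha-1},
\]
and likewise for $M$. The terms of \eqref{eq:square} with a given nonzero frequency $(u,-k)$ correspond to the solutions of \eqref{eq:system}. Since $H_N\lesssim N$, Lemma~\ref{lem:key} shows that every Fourier coefficient of $D_N^2$ at a nonzero frequency is $\lesssim N^{-1+\ep}$. On the other hand, by \eqref{eq:square}, the sum of the moduli of all Fourier coefficients of $D_M^2$ is at most $(6H_M)^2\lesssim M^{2\alpha}$.

Apply Parseval's identity to $D_M^2$ and $D_N^2$. The zero frequency gives the first term of \eqref{eq:twoblocks}, and the other frequencies give the second.
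\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The inequality $3\alpha^2<1$ is equivalent to $2\alpha(2\alpha-1)<(1-\alpha)^2$. So we can choose $t$ with
\[
\frac{2\alpha-1}{1-\alpha}<t<\frac{1-\alpha}{2\alpha},
\]
and then $0<t<1$. Fix $n_0$, and let $M=\lfloor N^t\rfloor$ with $N$ large. By Lemma~\ref{lem:detect} and Proposition~\ref{prop:twoblocks}, the Lebesgue measure of $X_{n_0}\subseteq\T$ is at most
\[
\delta_N^{-1}\int_{\T^2}D_M^2D_N^2\lesssim N^{2\alpha-1-t(1-\alpha)}+N^{2\alpha t-(1-\alpha)+\ep}.
\]
For small $\ep$, both exponents are negative. Letting $N\to\infty$ shows that $X_{n_0}$ is null.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

In this section, the $q_n$ are increasing positive reals and $x\in\R$. We keep the notation of Section~\ref{sec:cover}, noting that \eqref{eq:square} and Lemma~\ref{lem:detect} did not use integrality. We now work with many blocks. Following the uncovered points from one block to the next is also the strategy of \cite{HSSZ} for lacunary sequences.

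\subsection{A criterion for covering}

Given $K>1$ and $C\ge1$, put
\[
L=CN^{\alpha/K},\qquad Y=CN^{\alpha/K}q_{2\lfloor N^{1/K}\rfloor}.
\]
Let $R(N)$ be the number of quadruples with $a,b\in A_N$ and $0<|h|,|h'|\le H_N$ such that
\begin{equation}\label{eq:near}
|h-h'|\le L\qquad\text{and}\qquad|ha-h'b|\le Y .
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $1<K<\alpha/(2\alpha-1)$. Suppose that $R(N)\lesssim N^{1+\alpha+\ep}$ for all fixed $C$ and $\ep$. Then $W_\alpha(x)=\T$ for almost every $x\in\R$.
\end{proposition}

\begin{proof}
The bound on $K$ says that $(1-\alpha)K/(K-1)>\alpha$. So we can fix $J$ such that $\Sigma:=\sum_{i=0}^JK^{-i}$ satisfies $(1-\alpha)\Sigma>\alpha$. For large $N$, set $N_J=N$ and $N_{j-1}=\lfloor N_j^{1/K}\rfloor$.

Let $I$ be a bounded interval. Choose an integrable function $\rho\ge0$ on $\R$ with $\rho\ge1$ on $I$ and with Fourier transform supported in $[-1,1]$; a rescaled Fej\'er kernel will do. Define functions on $\R\times\T$ by
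\[
w_{-1}(x,\gamma)=\rho(x),\qquad w_j=w_{j-1}D_{N_j}^2\quad(0\le j\le J).
\]
The Fourier transform of $w_{j-1}$ vanishes at $(u,k)\in\R\times\Z$ unless
\[
|k|\le2\sum_{i<j}H_{N_i}\qquad\text{and}\qquad|u|\le1+2\sum_{i<j}H_{N_i}q_{2N_i}.
\]
If $C$ is large enough, independently of $N$, these bounds are at most the numbers $L$ and $Y$ associated with $N_j$. Also, the Fourier transform of $w_{j-1}$ is bounded in modulus by $\int w_{j-1}$, because $w_{j-1}\ge0$. Expanding $D_{N_j}^2$ by \eqref{eq:square}, we obtain
\[
\int w_j\le\frac{9R(N_j)}{N_j^2}\int w_{j-1}\lesssim N_j^{\alpha-1+\ep}\int w_{j-1}.
\]
By Lemma~\ref{lem:detect}, once $N_0\ge n_0$, the measure of $X_{n_0}\cap I$ is at most
\[
\delta_N^{-1}\int w_J\lesssim N^{\alpha-(1-\alpha-\ep)\Sigma}.
\]
For small $\ep$, this tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Powers}

The following is a localised form of a spacing lemma of Fouvry and Iwaniec \cite{FI}.

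\begin{lemma}\label{lem:spacing}
Let $\theta\ge1$, $L\ge1$, $H\le N$ and $0<Y\le N^\theta/2$. The number of integer quadruples with $1\le h,h'\le H$ and $N<n,m\le2N$ such that
\[
|h-h'|\le L\qquad\text{and}\qquad|hn^\theta-h'm^\theta|\le Y
\]
is $\lesssim(HN+LYN^{2-\theta})(\log2N)^3$, with a constant depending only on $\theta$.
\end{lemma}

\begin{proof}
If $h=h'$, then $|n-m|\le Y/(hN^{\theta-1})$. Summing over $h$ gives $\lesssim HN+YN^{2-\theta}\log2N$ quadruples.

Suppose that $h\ne h'$. Since $Y\le N^\theta/2$, we have $n\ne m$, and $h'/h$ is bounded above and below by positive constants. Restrict $h$ to a range $[T,2T)$, the reduced denominator of $h'/h$ to $[T_1,2T_1)$, and that of $n/m$ to $[T_2,2T_2)$. There are $\lesssim(\log2N)^3$ choices of dyadic ranges, with $T_1\lesssim T\le H$ and $T_2\lesssim N$. Each pair of fractions $(h'/h,n/m)$ comes from $\lesssim TN/(T_1T_2)$ quadruples.

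Put $\eta=Y/(TN^\theta)$ and $\beta=\min\{1,L/T\}$, so that $\eta\le\beta$. We have
\[
|h'/h-(n/m)^\theta|\le\eta,\qquad0<|h'/h-1|\lesssim\beta,\qquad0<|n/m-1|\lesssim\beta .
\]
Fractions with denominators below $2T_i$ are $\gtrsim T_i^{-2}$ apart from each other, and $1$ is one of them. So there are $\lesssim\beta T_1^2$ choices for $h'/h$ and $\lesssim\beta T_2^2$ choices for $n/m$. Either fraction confines the other to an interval of length $\lesssim\eta$. Choosing first the one with the smaller $T_i$, we find that the number of pairs is
\[
\lesssim\beta\min\{T_1,T_2\}^2\bigl(1+\eta\max\{T_1,T_2\}^2\bigr)\le T_1T_2+\beta\eta T_1^2T_2^2 .
\]
The number of quadruples is therefore $\lesssim TN+\beta\eta T^2N^2\le HN+LYN^{2-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth} i)]
The positive root of $3\alpha^2+(\theta-1)\alpha=\theta$ lies in $[1/\sqrt3,1)$, so we may indeed assume that $1/2<\alpha<1$. Let
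\[
K=\frac{2\alpha+\theta}{\alpha+\theta-1}.
\]
Then $K>1$, and the hypothesis $3\alpha^2+(\theta-1)\alpha<\theta$ is equivalent to $K<\alpha/(2\alpha-1)$. With this choice,
\[
LY\lesssim N^{(2\alpha+\theta)/K}=N^{\alpha+\theta-1}.
\]
In particular, $Y\le N^\theta/2$ for large $N$, and then $h$ and $h'$ have the same sign in \eqref{eq:near}. Lemma~\ref{lem:spacing} gives $R(N)\lesssim N^{1+\alpha}(\log2N)^3$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Sequences with superpolynomial gaps}

\begin{proof}[Proof of Theorem~\ref{thm:growth} ii)]
Fix any $K$ with $1<K<\alpha/(2\alpha-1)$, fix $C$ and $\ep$, and let $r\ge1/\ep$ be an integer. Write $H=H_N$. Apply \eqref{eq:gaps} with some $\kappa\in(1/K,1)$. For large $N$, the elements of $A_N$, and the distances between them, all exceed
\begin{equation}\label{eq:separated}
3rH^{3r+1}Y .
\end{equation}
In particular, $h$ and $h'$ have the same sign in \eqref{eq:near}, and it suffices to count the quadruples with $h,h'>0$.

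Form a graph on $A_N$ with one edge between $a$ and $b$ for each such quadruple. Along an edge, each endpoint is within $Y$ of the other endpoint multiplied by $h/h'$ or $h'/h$.

Let $B$ be a set of vertices within distance $r$ of a vertex $a_0$. By following a path from $a_0$ to $a\in B$, we find a positive rational $\lambda_a$, with numerator and denominator at most $H^r$, such that
\[
|a-\lambda_aa_0|\le rH^rY .
\]
By \eqref{eq:separated}, the map $a\mapsto\lambda_a$ is injective. For an edge $(a,b,h,h')$ spanned by $B$,
\[
|h\lambda_a-h'\lambda_b|\le\frac{Y+2rH^{r+1}Y}{a_0}<H^{-2r}.
\]
The left side is a rational with denominator at most $H^{2r}$, so $h\lambda_a=h'\lambda_b$.

Multiply the $\lambda_a$ by a common denominator, and apply \eqref{eq:energy} with $c_h=1$. This shows that $B$ spans $\lesssim|B|H(NH)^\ep$ edges. By Lemma~\ref{lem:balls},
\[
R(N)\lesssim N^{1+1/r}H(NH)^\ep\lesssim N^{1+\alpha+3\ep}.
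\]
Since $\ep$ is arbitrary, Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Remarks and perspectives}\label{sec:remarks}

We close with the limits of these results and the questions they raise.

\medskip
$\bullet$ We expect that $W_\alpha(x)=\T$ almost everywhere for every $\alpha<1$ and every sequence of distinct integers. We have proved this only under \eqref{eq:gaps}. For the squares, the range $2/3\le\alpha\le1$ is left open, and so is the question about radii $C/n$ asked in \cite{HSSZ}.

\medskip
$\bullet$ The proof of Theorem~\ref{thm:cover} uses that the same point is missed at two different scales. It therefore gives no new bound for the largest gap in $\{q_1x,\dots,q_Nx\}$ modulo $1$. Can the exponent $1/2$ of \cite{AP,KRS} be improved for that problem too?

\medskip
$\bullet$ Theorem~\ref{thm:universal} does not decide whether $G$ is hit when $1/\alpha=s_\mu(G)$. For independent centres, the hitting operator of \cite{JMS} with parameter $0$ settles this case. In the arithmetic model, the factor $N^\ep$ in Lemma~\ref{lem:variance} matters at the critical exponent, and the answer may depend on the multiplicative structure of $(q_n)$.

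\medskip
$\bullet$ Lemmas~\ref{lem:variance} and~\ref{lem:key} count exact coincidences. To extend Corollary~\ref{cor:BD} and Theorem~\ref{thm:cover} by this method to all real sequences with $q_{n+1}-q_n\ge1$, one would need versions of them for approximate coincidences.

\begin{thebibliography}{99}

\bibitem{ABS} C. Aistleitner, I. Berkes and K. Seip, GCD sums from Poisson integrals and systems of dilated functions, \textit{J. Eur. Math. Soc.} \textbf{17} (2015), 1517--1546.

\bibitem{AP} N. Alon and Y. Peres, Uniform dilations, \textit{Geom. Funct. Anal.} \textbf{2} (1992), 1--28.

\bibitem{AM} R. Anttila and M. Myllyoja, Dvoretzky covering problem for general measures, arXiv:2601.11470.

\bibitem{Ba} R. C. Baker, Metric number theory and the large sieve, \textit{J. London Math. Soc. (2)} \textbf{24} (1981), 34--40.

\bibitem{BD} Y. Bugeaud and A. Durand, Metric Diophantine approximation on the middle-third Cantor set, \textit{J. Eur. Math. Soc.} \textbf{18} (2016), 1233--1272.

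\bibitem{CT} S. Chow and N. Technau, Dispersion and Littlewood's conjecture, arXiv:2307.14871.

\bibitem{Da} R. O. Davies, Subsets of finite measure in analytic sets, \textit{Indag. Math.} \textbf{14} (1952), 488--489.

\bibitem{Dv} A. Dvoretzky, On covering a circle by randomly placed arcs, \textit{Proc. Nat. Acad. Sci. U.S.A.} \textbf{42} (1956), 199--203.

\bibitem{EP} F. Ekstr\"om and T. Persson, Hausdorff dimension of random limsup sets, \textit{J. London Math. Soc. (2)} \textbf{98} (2018), 661--686.

\bibitem{FST} A.-H. Fan, J. Schmeling and S. Troubetzkoy, A multifractal mass transference principle for Gibbs measures with applications to dynamical Diophantine approximation, \textit{Proc. Lond. Math. Soc.} \textbf{107} (2013), 1173--1219.

\bibitem{FI} \'E. Fouvry and H. Iwaniec, Exponential sums with monomials, \textit{J. Number Theory} \textbf{33} (1989), 311--333.

\bibitem{HSSZ} M. Hauke, A. Shubin, E. Stefanescu and A. Zafeiropoulos, Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections, arXiv:2604.02005.

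\bibitem{Ha} J. Hawkes, Trees generated by a simple branching process, \textit{J. London Math. Soc. (2)} \textbf{24} (1981), 373--384.

\bibitem{JJKLSX} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, H. Koivusalo, B. Li, V. Suomala and Y. Xiao, Hitting probabilities of random covering sets in tori and metric spaces, \textit{Electron. J. Probab.} \textbf{22} (2017), paper no. 1.

\bibitem{JMS} E. J\"arvenp\"a\"a, M. Myllyoja and S. Seuret, Hitting probabilities and the Ekstr\"om--Persson conjecture, arXiv preprint, 2025.

\bibitem{Ke} A. Kechris, \textit{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao, Limsup random fractals, \textit{Electron. J. Probab.} \textbf{5} (2000), paper no. 5.

\bibitem{KRS} S. V. Konyagin, I. Z. Ruzsa and W. Schlag, On uniformly distributed dilates of finite integer sequences, \textit{J. Number Theory} \textbf{82} (2000), 165--187.

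\bibitem{KP} S. Kristensen and T. Persson, On the distribution of sequences of the form $(q_ny)$, arXiv preprint, 2023.

\bibitem{LR} M. Lewko and M. Radziwi\l\l, Refinements of G\'al's theorem and applications, \textit{Adv. Math.} \textbf{305} (2017), 280--297.

\bibitem{Mo} H. L. Montgomery, \textit{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., Providence, 1994.

\bibitem{MP} P. M\"orters and Y. Peres, \textit{Brownian Motion}, Cambridge University Press, Cambridge, 2010.

\bibitem{Sh} L. Shepp, Covering the circle with random arcs, \textit{Israel J. Math.} \textbf{11} (1972), 328--345.

\bibitem{Ti} R. Tijdeman, On integers with many small prime factors, \textit{Compositio Math.} \textbf{26} (1973), 319--330.

\bibitem{Zh} Y. Zhou, The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori, arXiv:2609.02156.

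\end{thebibliography}
\end{document}
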